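\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\title{On Gauss sums of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center} Annotation. \end{center}
{\it\small
We show that the classical estimate $(k-1)\sqrt p$ for Gauss sums of order $k$
modulo a prime $p$ can be improved asymptotically by a factor of two, and by a
factor of three for prime $k$, as soon as $k/p^{1/4}\to\infty$.
Earlier general improvements required $k\gg p^{1/3}$.
We give applications to diagonal congruences.}

\section{Introduction}

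Let $p$ be an odd prime and let $k\ge2$ divide $p-1$.
For $a\in\F_p^*$ the Gauss sum of order $k$ is
$$
   S_k(a)=\sum_{x=0}^{p-1}e^{2\pi i ax^k/p}.
$$
Expansion in multiplicative characters gives the classical estimate
\begin{equation}\label{f:classical}
   |S_k(a)|\le (k-1)\sqrt p .
\end{equation}
It is an old problem to improve (\ref{f:classical}) when $k$ grows like a power
of $p$. For large $k$ this was done by Shparlinski \cite{Shp}, and the bound of
Bourgain, Glibichuk and Konyagin \cite{BGK} is nontrivial up to $k=p^{1-\delta}$
for any fixed $\delta>0$. The smallest orders are reached by the following
estimates, the first due to Heath-Brown and Konyagin \cite{HK} and the second to
Shkredov \cite{Sh_medium}.

\begin{theorem}\label{t:known}
For all $a\in\F_p^*$ one has
$$
   |S_k(a)|\ll\min\bigl\{k^{5/8}p^{5/8},\ k^{1/2}p^{2/3}\log^{1/6}p\bigr\}.
$$
\end{theorem}

Neither estimate improves (\ref{f:classical}) if $k=o(p^{1/3})$.
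The only gain in the leading constant that we know of in this range concerns the
case when $-1$ is not a $k$th power. There the bound can be lowered to about
$k\sqrt{p/2}$, see Montgomery, Vaughan and Wooley \cite{MVW}.

Let $\ell$ be the least prime divisor of $k$ with $\ell\equiv2\pmod 3$ and put
$$
   \mu_k=\frac13+\frac1{3\ell}.
$$
If there is no such divisor, put $\mu_k=1/3$.
Thus $\mu_k\le1/2$ always, $\mu_k\le2/5$ for odd $k$, and $\mu_k=1/3+O(1/k)$ for
prime $k$. Our main result moves the threshold from $p^{1/3}$ to $p^{1/4}$.

\begin{theorem}\label{t:main}
Let $k=Kp^{1/4}$ with $K>1$, and put $\eps=(\log K)^{-1/25}$.
Then for all $a\in\F_p^*$
$$
   |S_k(a)|\le(\mu_k+13\eps)\,k\sqrt p .
$$
In particular, $|S_k(a)|\le(\frac12+o(1))k\sqrt p$ whenever $k/p^{1/4}\to\infty$.
\end{theorem}

The gain is a constant factor. We do not obtain $S_k(a)=o(k\sqrt p)$, and we prove
nothing new for $k=O(p^{1/4})$. The theorem fails in general finite fields:
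in $\F_{r^2}$ the map $x\mapsto x^{r+1}$ takes values in $\F_r$, so the analogue of
(\ref{f:classical}) is an equality for $k=r+1$ and a suitable $a$.

Gauss sums control the number of solutions of diagonal congruences.
In $s$ variables the classical error term is $k^sp^{(s-1)/2}$, see \cite{Weil}.
We show that $k$ can be replaced here by about $\mu_kk$.

\begin{theorem}\label{t:diag}
Let $k$ and $\eps$ be as in Theorem \ref{t:main}, let $s\ge3$, and let
$a_1,\dots,a_s,b\in\F_p^*$. The number $N$ of solutions of
$$
   a_1x_1^k+\dots+a_sx_s^k=b,\qquad x_1,\dots,x_s\in\F_p^*,
$$
satisfies
$$
   \Bigl|N-\frac{(p-1)^s}{p}\Bigr|
   \le\bigl((\mu_k+12\eps)k\bigr)^s\,p^{(s-1)/2}.
$$
\end{theorem}

Section \ref{sec:proof} contains two further applications:\\
$\bullet$ ternary diagonal forms of degree $k\le(2-o(1))p^{1/3}$ represent every
nonzero residue, while (\ref{f:classical}) gives the range $k\le(1-o(1))p^{1/3}$;\\
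$\bullet$ a bound for sets with no nonzero $k$th power among their differences.

\bigskip

We now outline the proof. Consider the normalized Gauss sum $f(\chi)$ of a
multiplicative character as a function on the cyclic group $\{\chi:\chi^k=1\}$.
Its Fourier coefficients are, up to scaling, the eigenvalues of the Cayley graph
of the $k$th powers. Their triple correlations count points on Fermat curves, and
are therefore small when $k/p^{1/4}$ is large.
Comparing a cubic expression in eigenvalues with an estimate of Stepanov type is
the basis of Shkredov's eigenvalue method \cite{Sh_Heilbronn,Sh_medium}.
Our cubic expression has no definite sign, so a large eigenvalue might be cancelled
by the others. To restore positivity we multiply $f$ by the bounded function of
small Wiener norm which correlates with it best. By maximality, a smoothing of the
product is almost nonnegative. It also has almost no weight on solutions of
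$x+y=z$, so its mean is essentially bounded by the density of a sum-free set.
This explains the constant $\mu_k$.

\section{Definitions}

Let $G$ be a finite abelian group, written additively, and let $\wh G$ be its group
of characters, written multiplicatively. The symbol $\E$ denotes the average over
$G$. For $f,g:G\to\C$ and $\gamma\in\wh G$ put
$$
   \wh f(\gamma)=\E_x f(x)\ov{\gamma(x)},\qquad (f*g)(x)=\E_y f(y)g(x-y).
$$
Then
$$
   f=\sum_\gamma\wh f(\gamma)\gamma,\qquad
   \sum_\gamma|\wh f(\gamma)|^2=\E|f|^2,\qquad
   \wh{f*g}=\wh f\,\wh g .
$$
The Wiener norm $\|f\|_W=\sum_\gamma|\wh f(\gamma)|$ satisfies
$\|fg\|_W\le\|f\|_W\|g\|_W$.

\begin{definition}
For $f:G\to\C$ and $\gamma_1,\gamma_2\in\wh G$ let
$$
   T_f(\gamma_1,\gamma_2)
   =\E_{x,y}\,f(x)f(y)\ov{f(x+y)}\;\ov{\gamma_1(x)}\,\ov{\gamma_2(y)},
   \qquad \Lambda(f)=T_f(1,1).
$$
\end{definition}

Expanding $\ov{f(x+y)}$ in characters, we get
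\begin{equation}\label{f:T}
   T_f(\gamma_1,\gamma_2)
   =\sum_\gamma\wh f(\gamma_1\gamma)\wh f(\gamma_2\gamma)\ov{\wh f(\gamma)},
   \qquad
   \Lambda(f)=\sum_\gamma|\wh f(\gamma)|^2\wh f(\gamma).
\end{equation}
Expanding instead the three factors of $w(x)w(y)\ov{w(x+y)}$, we get
\begin{equation}\label{f:twist}
   |\Lambda(fw)|\le\|w\|_W^3\,\max|T_f|
\end{equation}
for any $w:G\to\C$. If $|f|\le1$ and $|g|\le1$, then changing one factor at a time
gives
\begin{equation}\label{f:L1}
   |\Lambda(f)-\Lambda(g)|\le3\,\E|f-g| .
\end{equation}

A set $A\subseteq G$ is sum-free if $A\cap(A+A)=\emptyset$.
We write $e_p(x)=e^{2\pi ix/p}$. Logarithms are natural.

\section{Preliminaries}

Let $\Gamma\subseteq\F_p^*$ be the subgroup of $k$th powers and let
$t=|\Gamma|=(p-1)/k$. Let $X$ be the group of characters of $\F_p^*$ trivial on
$\Gamma$. It is cyclic of order $k$. Its own characters are the maps
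$\chi\mapsto\chi(a)$, so we identify $\wh X$ with $\F_p^*/\Gamma$. Define
\begin{equation}\label{f:def_f}
   f(\chi)=p^{-1/2}\sum_{x\in\F_p^*}\chi(x)e_p(x),\qquad\chi\in X .
\end{equation}
We have $|f(\chi)|=1$ for $\chi\ne1$ and $f(1)=-p^{-1/2}$, so $|f|\le1$.
By orthogonality, for $a\in\F_p^*$
\begin{equation}\label{f:period}
   \sum_{x\in\Gamma}e_p(ax)=\sqrt p\,\wh f(a),\qquad
   S_k(a)=1+k\sqrt p\,\wh f(a).
\end{equation}

\begin{lemma}\label{l:count}
Let $a_1,\dots,a_s,b\in\F_p^*$. The number of $(y_1,\dots,y_s)\in\Gamma^s$ with
$a_1y_1+\dots+a_sy_s=b$ equals
$$
   \frac{t^s}{p}+p^{(s-1)/2}\sum_{c\in\F_p^*/\Gamma}
   \wh f(a_1c)\cdots\wh f(a_sc)\,\ov{\wh f(bc)} .
$$
\end{lemma}

\begin{proof}
The number is
$p^{-1}\sum_{\xi\in\F_p}e_p(-b\xi)\prod_{i}\sum_{y\in\Gamma}e_p(a_i\xi y)$.
The term $\xi=0$ gives $t^s/p$. On a coset $\xi\in c\Gamma$ the product is constant
and equals $p^{s/2}\prod_i\wh f(a_ic)$ by (\ref{f:period}).
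The sum of $e_p(-b\xi)$ over this coset is $\sqrt p\,\ov{\wh f(bc)}$.
\end{proof}

We need the bound $O(t^{2/3})$ for the number of points of $\Gamma\times\Gamma$ on
a line $ax+by=1$. It goes back to Garc\'{\i}a and Voloch \cite{GV}; see \cite{HK}
for a treatment by Stepanov's method. The form we require follows at once from
Lewko's incidence theorem \cite[Theorem 1]{Lewko}.

\begin{lemma}[\cite{Lewko}]\label{l:ST}
Any $m$ points and $n$ distinct lines in $\F_p^2$ have at most
$3(mn)^{2/3}+m+n+mn/p$ incidences.
\end{lemma}

\begin{corollary}\label{c:T}
Let $k=Kp^{1/4}$ with $K\ge1$, and let $f$ be the function (\ref{f:def_f}). Then
$$
   \max|T_f|\le5K^{-2/3}.
$$
\end{corollary}

\begin{proof}
Fix $a,b\in\F_p^*$ and let $r$ be the number of $(x,y)\in\Gamma^2$ with $ax+by=1$.
By Lemma \ref{l:count} and (\ref{f:T}),
$$
   r-t^2/p=\sqrt p\;T_f(a,b).
$$
The $t^2$ lines $agx+bhy=1$ with $g,h\in\Gamma$ are distinct, and each contains
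exactly $r$ points of $\Gamma^2$. Lemma \ref{l:ST} gives
$r\le3t^{2/3}+2+t^2/p$. Since $r\ge0$, we have
$$
   -t^2/p\le r-t^2/p\le5t^{2/3}.
$$
It remains to use $t\le p^{3/4}/K$.
\end{proof}

The next lemma is the usual smoothing by a Bohr set, see e.g. \cite{Green,TV}.

\begin{lemma}\label{l:smooth}
Let $0<\tau\le1$, and let $h:G\to\C$ satisfy $|h|\le1$.
There is an even function $\beta\ge0$ on $G$ such that $\E\beta=1$,
$0\le\wh\beta\le1$, $\|\beta\|_W\le\exp(3\tau^{-3})$, and
\begin{equation}\label{f:smooth}
   |\wh h(\gamma)|\,(1-\wh\beta(\gamma))\le\tau
   \qquad\text{for all }\gamma\in\wh G .
\end{equation}
\end{lemma}

\begin{proof}
By Parseval's identity the set $\Delta=\{\gamma:|\wh h(\gamma)|>\tau\}$ has at most
$\tau^{-2}$ elements. Split the unit circle into at most $8/\tau$ arcs of length at
most $\tau$. By the pigeonhole principle there is a set $B\subseteq G$ on which each
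$\gamma\in\Delta$ takes values in a single arc, and which satisfies
$$
   |G|/|B|\le(8/\tau)^{\tau^{-2}}\le\exp(3\tau^{-3}).
$$
Put $\beta(x)=|G|\,|B|^{-2}\,|\{(b,b')\in B^2:b-b'=x\}|$.
This function is even and nonnegative, it has mean one, and
$\wh\beta(\gamma)=|B|^{-2}\bigl|\sum_{b\in B}\gamma(b)\bigr|^2\in[0,1]$.
Hence $\|\beta\|_W=\beta(0)=|G|/|B|$.
For $\gamma\in\Delta$ and $b,b'\in B$ we have $|1-\gamma(b-b')|\le\tau$, so
$1-\wh\beta(\gamma)\le\tau$. For $\gamma\notin\Delta$ inequality (\ref{f:smooth})
is clear.
\end{proof}

Finally, we need a stable form of the bound of Diananda and Yap \cite{DY} for
sum-free sets. Statements of this kind appear in \cite{LLS,GR}.
We include the short proof.

\begin{lemma}\label{l:Schur}
Let $|G|=k$ and $\delta>0$. Suppose that $A\subseteq G$ and that at most
$\delta k^2$ pairs $(x,y)\in A^2$ satisfy $x+y\in A$.
Then $|A|\le(\mu_k+\sqrt\delta)k$.
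\end{lemma}

\begin{proof}
Put $r(x)=|A\cap(A-x)|$ and $A'=\{x\in A:r(x)\le\sqrt\delta\,k\}$.
As $\sum_{x\in A}r(x)\le\delta k^2$, we have $|A\setminus A'|\le\sqrt\delta\,k$.

Suppose that $x,y,x+y\in A'$. The pairwise intersections of the sets $A$, $A-x$,
$A-x-y$ have sizes $r(x)$, $r(y)$, $r(x+y)$.
Thus $k\ge3|A|-3\sqrt\delta\,k$, and we are done because $\mu_k\ge1/3$.

Otherwise $A'$ is sum-free, and it suffices to show that $|A'|\le\mu_kk$.
We may assume that $A'$ is nonempty. Let $H$ be the stabilizer of $A'+A'$, let
$d=k/|H|$, and let $j=|A'+H|/|H|$. Kneser's theorem (see \cite{TV}) says that
$|A'+A'|\ge(2j-1)|H|$. The sets $A'+A'$ and $A'+H$ are disjoint, so $3j-1\le d$.
If $3j\le d$, then $|A'|/k\le j/d\le1/3$.
If $d=3j-1$, then $d$ has a prime divisor congruent to $2$ modulo $3$.
Since $d$ divides $k$, this gives $d\ge\ell$ and
$j/d=\frac13+\frac1{3d}\le\mu_k$.
\end{proof}

\section{The proof of the main result}\label{sec:proof}

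We begin with a statement about arbitrary bounded functions.

\begin{theorem}\label{t:general}
Let $|G|=k$ and $0<\tau\le1$. Suppose that $f:G\to\C$ satisfies $|f|\le1$ and
\begin{equation}\label{f:hyp}
   \max|T_f|\le\exp(-19\tau^{-5}).
\end{equation}
Put $\nu=\mu_k+10\tau^{1/5}$. Then
$$
   \max_\gamma|\wh f(\gamma)|\le\nu
   \qquad\text{and}\qquad
   \sum_\gamma|\wh f(\gamma)|^4\le\nu^3 .
$$
\end{theorem}

\begin{proof}
Let $R=\exp(3\tau^{-3})$ and $n=\lceil\tau^{-2}\rceil\le2\tau^{-2}$.
For $j\ge1$ put
$$
   m_j=\max\bigl\{|\E fw|\ :\ w:G\to\C,\ |w|\le1,\ \|w\|_W\le R^j\bigr\}.
$$
The maximum exists by compactness. Our aim is the estimate
\begin{equation}\label{f:aim}
   m_1\le\mu_k+4\tau^{1/5}.
\end{equation}

Since $0\le m_1\le m_2\le\dots\le1$, there is $j\le n$ with
\begin{equation}\label{f:stable}
   m_{j+1}\le m_j+\tau^2 .
\end{equation}
Take $w$ attaining $m_j$ and put $h=fw$. After multiplying $w$ by a constant of
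modulus one we have $\E h=m_j$. Also $|h|\le1$.
As $R^{3n}\le\exp(18\tau^{-5})$, inequalities (\ref{f:twist}) and (\ref{f:hyp})
give
\begin{equation}\label{f:step1}
   |\Lambda(h)|\le\exp(-\tau^{-5})\le\tau .
\end{equation}

Apply Lemma \ref{l:smooth} to $h$ and put $g=h*\beta$.
Then $|g|\le1$ and $\E g=m_j$.
By (\ref{f:T}), (\ref{f:smooth}) and Parseval's identity,
\begin{equation}\label{f:step2}
   |\Lambda(h)-\Lambda(g)|
   \le\sum_\gamma|\wh h(\gamma)|^3\bigl(1-\wh\beta(\gamma)^3\bigr)
   \le3\tau\sum_\gamma|\wh h(\gamma)|^2\le3\tau .
\end{equation}

We now show that $g$ is close to the nonnegative function $\varphi=|g|$.
Choose $\sigma:G\to\C$ with $|\sigma|=1$ and $\sigma g=\varphi$.
Because $\beta$ is even,
\begin{equation}\label{f:dual}
   \E\varphi=\E\,(h*\beta)\sigma=\E\,f\cdot w\cdot(\sigma*\beta).
\end{equation}
We have $|\sigma*\beta|\le1$ and $\|\sigma*\beta\|_W\le\|\beta\|_W\le R$.
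So $w\cdot(\sigma*\beta)$ is admissible in the definition of $m_{j+1}$.
By (\ref{f:stable}),
$$
   \E(\varphi-\operatorname{Re}g)\le m_{j+1}-m_j\le\tau^2 .
$$
At every point
$|\varphi-g|^2=2\varphi(\varphi-\operatorname{Re}g)
\le2(\varphi-\operatorname{Re}g)$.
Hence $\E|\varphi-g|\le\sqrt2\,\tau$ by the Cauchy--Schwarz inequality.
Together with (\ref{f:L1}), (\ref{f:step1}) and (\ref{f:step2}) this yields
$$
   \Lambda(\varphi)\le(4+3\sqrt2)\tau\le9\tau .
$$

Let $A=\{x:\varphi(x)\ge\tau^{1/5}\}$. Since $\varphi\ge0$, at most
$9\tau^{2/5}k^2$ pairs $(x,y)\in A^2$ have $x+y\in A$.
Lemma \ref{l:Schur} gives $|A|/k\le\mu_k+3\tau^{1/5}$. Therefore
$$
   m_1\le m_j=\E g\le\E\varphi\le|A|/k+\tau^{1/5}\le\mu_k+4\tau^{1/5},
$$
and (\ref{f:aim}) is proved.

A character has Wiener norm one, so $|\wh f(\gamma)|\le m_1\le\nu$ for all $\gamma$.
This is the first assertion.

For the second one apply Lemma \ref{l:smooth} to $f$ itself, and call the resulting
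function $\beta'$. The computation (\ref{f:dual}) with $w=1$ shows that
$\E|f*\beta'|\le m_1$. Since $|f*\beta'|\le1$, it follows that
$$
   \sum_\gamma|\wh f(\gamma)|^2\,\wh{\beta'}(\gamma)^2=\E|f*\beta'|^2\le m_1 .
$$
By (\ref{f:smooth}) we have
$|\wh f|^4(1-\wh{\beta'}^{\,2})\le2\tau|\wh f|^2$. Thus
$$
   \sum_\gamma|\wh f(\gamma)|^4
   \le m_1^2\sum_\gamma|\wh f(\gamma)|^2\,\wh{\beta'}(\gamma)^2+2\tau
   \le m_1^3+2\tau .
$$
Finally, put $u=\mu_k+4\tau^{1/5}$. Then $u\ge m_1$ and $u\ge1/3$, so
$$
   \nu^3=(u+6\tau^{1/5})^3\ge u^3+18u^2\tau^{1/5}\ge m_1^3+2\tau .
$$
This proves the second assertion.
\end{proof}

If $f$ is the indicator function of a sum-free set, then $T_f$ vanishes
identically. A cyclic group of order $k$ has a sum-free subset of density
$\mu_k-O(1/k)$. So the constant $\mu_k$ in Theorem \ref{t:general} is
asymptotically best possible.

\begin{corollary}\label{c:main}
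Let $k=Kp^{1/4}$ with $K>1$, let $\eps=(\log K)^{-1/25}$, and let $f$ be the
function (\ref{f:def_f}). Then
$$
   \max_{c}|\wh f(c)|\le\mu_k+12\eps,\qquad
   \sum_{c\in\F_p^*/\Gamma}|\wh f(c)|^4\le(\mu_k+12\eps)^3 .
$$
\end{corollary}

\begin{proof}
If $\log K<38$, then $12\eps>1$ and both bounds follow from $\sum_c|\wh f(c)|^2\le1$.
Otherwise put $\tau=(38/\log K)^{1/5}\le1$. By Corollary \ref{c:T},
$$
   \max|T_f|\le5K^{-2/3}\le K^{-1/2}=\exp(-19\tau^{-5}).
$$
Apply Theorem \ref{t:general} with $G=X$ and note that
$10\tau^{1/5}=10\cdot38^{1/25}\eps\le12\eps$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:diag}]
By (\ref{f:period}) and Corollary \ref{c:main} we have
$|S_k(a)|\le1+(\mu_k+12\eps)k\sqrt p$.
Theorem \ref{t:main} follows because $\eps k\sqrt p\ge\eps K\ge1$.

The number $N$ in Theorem \ref{t:diag} is $k^s$ times the number counted in
Lemma \ref{l:count}. H\"older's inequality gives
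\begin{equation}\label{f:N}
   \Bigl|N-\frac{(p-1)^s}{p}\Bigr|
   \le k^sp^{(s-1)/2}\sum_{c\in\F_p^*/\Gamma}|\wh f(c)|^{s+1}.
\end{equation}
The last sum is at most $\max_c|\wh f(c)|^{s-3}\sum_c|\wh f(c)|^4$, which is at
most $(\mu_k+12\eps)^s$ by Corollary \ref{c:main}.
\end{proof}

We conclude with the two applications mentioned in the introduction.

\begin{corollary}
Let $\delta>0$, let $p$ be sufficiently large in terms of $\delta$, and suppose that
$k\le(1-\delta)\mu_k^{-1}p^{1/3}$.
Then for all $a_1,a_2,a_3,b\in\F_p^*$ the equation
$a_1x_1^k+a_2x_2^k+a_3x_3^k=b$ has a solution with $x_1,x_2,x_3\in\F_p^*$.
\end{corollary}

\begin{proof}
For $s=3$ the main term in (\ref{f:N}) is $(1+o(1))p^2$.
Inequality (\ref{f:N}) holds for every $k$, and the sum in it is at most one.
So for $k\le p^{3/10}$ the error is at most $p^{19/10}$.
For $k>p^{3/10}$ we have $\eps=o(1)$, and Theorem \ref{t:diag} bounds the error by
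$((1-\delta)^3+o(1))p^2$. In both cases $N>0$.
\end{proof}

\begin{corollary}
Let $k$ and $\eps$ be as in Theorem \ref{t:main}.
If $A\subseteq\F_p$ and $A-A$ contains no nonzero $k$th power, then
$$
   |A|\le(\mu_k+12\eps)\,k\sqrt p .
$$
\end{corollary}

\begin{proof}
We may assume that $A$ is nonempty. Put $\lambda=(\mu_k+12\eps)\sqrt p$.
Counting the pairs $x,y\in A$ with $y-x\in\Gamma$, and using (\ref{f:period}),
Corollary \ref{c:main} and Parseval's identity, we get
$$
   0=\frac1p\sum_{\xi\in\F_p}\Bigl|\sum_{x\in A}e_p(\xi x)\Bigr|^2
     \sum_{z\in\Gamma}e_p(\xi z)
   \ge\frac{t|A|^2}{p}-\frac{\lambda|A|(p-|A|)}{p}.
$$
Hence $|A|\le\lambda(p-1)/t=k\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGK} J. Bourgain, A. A. Glibichuk, S. V. Konyagin,
{\it Estimates for the number of sums and products and for exponential sums in
fields of prime order}, J. London Math. Soc. (2) 73 (2006), 380--398.

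\bibitem{DY} P. H. Diananda, H. P. Yap,
{\it Maximal sum-free sets of elements of finite groups},
Proc. Japan Acad. 45 (1969), 1--5.

\bibitem{GV} A. Garc\'{\i}a, J. F. Voloch,
{\it Fermat curves over finite fields}, J. Number Theory 30 (1988), 345--356.

\bibitem{Green} B. Green,
{\it A Szemer\'edi-type regularity lemma in abelian groups, with applications},
Geom. Funct. Anal. 15 (2005), 340--376.

\bibitem{GR} B. Green, I. Z. Ruzsa,
{\it Sum-free sets in abelian groups}, Israel J. Math. 147 (2005), 157--188.

\bibitem{HK} D. R. Heath-Brown, S. V. Konyagin,
{\it New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's
exponential sum}, Quart. J. Math. 51 (2000), 221--235.

\bibitem{LLS} V. F. Lev, T. {\L}uczak, T. Schoen,
{\it Sum-free sets in abelian groups}, Israel J. Math. 125 (2001), 347--367.

\bibitem{Lewko} M. Lewko,
{\it A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

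\bibitem{MVW} H. L. Montgomery, R. C. Vaughan, T. D. Wooley,
{\it Some remarks on Gauss sums associated with $k$th powers},
Math. Proc. Cambridge Philos. Soc. 118 (1995), 21--33.

\bibitem{Sh_Heilbronn} I. D. Shkredov,
{\it On Heilbronn's exponential sum}, Quart. J. Math. 64 (2013), 1221--1230.

\bibitem{Sh_medium} I. D. Shkredov,
{\it On exponential sums over multiplicative subgroups of medium size},
Finite Fields Appl. 30 (2014), 72--87.

\bibitem{Shp} I. E. Shparlinski,
{\it Estimates of Gaussian sums}, Mat. Zametki 50 (1991), no. 1, 122--130.

\bibitem{TV} T. Tao, V. Vu,
{\it Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{Weil} A. Weil,
{\it Numbers of solutions of equations in finite fields},
Bull. Amer. Math. Soc. 55 (1949), 497--508.

\end{thebibliography}
\end{document}
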